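\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\su}{{\Uparrow}}
\newcommand{\tp}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Intermediate Logics\\with Most General Unifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all intermediate logics with unitary unification. They fill a family of disjoint intervals indexed by order ideals of Young's lattice, and it is decidable whether a finite set of axioms defines one of them. We also determine the unification type of every intermediate logic with positive axioms; it is never infinitary.
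\end{abstract}

\section{Introduction}

An \emph{intermediate logic} is a consistent set of propositional formulas that contains intuitionistic logic $\IPC$ and is closed under modus ponens and substitution. Examples are $\KC=\IPC+(\neg p\vee\neg\neg p)$ and the logic $\LC$ of finite chains. A formula is \emph{positive} if it is built from variables by $\wedge$, $\vee$ and $\to$.

A unifier of a formula in a logic is a substitution that turns the formula into a theorem. The logic is \emph{unitary} if every unifiable formula has a most general unifier, that is, one of which all the others are instances. Otherwise it is finitary, infinitary or nullary. In this paper we solve the problem of describing the unitary intermediate logics.

The answer is stated in terms of integer partitions. In a finite poset with a greatest element, the positive depths of the immediate successors of a nonmaximal point form a partition, the \emph{profile} of the point. For a downward closed set $E$ of partitions, let $L_E$ be the logic of the posets all of whose profiles are in $E$. Let $R$ be the set of partitions with at most one part. We prove that an intermediate logic $L$ is unitary iff
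\[
L_{D\cup R}\subseteq L\subseteq L_D
\]
for a downward closed set $D$ generated by partitions with at least two parts. No completeness or finiteness assumption is made on $L$. It follows that every unitary logic has the finite model property, and that unitarity is a decidable property of finitely axiomatized logics. There are continuum many unitary logics, but those that are not locally tabular are finitely axiomatizable and decidable.

Ghilardi \cite{G99} proved that $\IPC$ is finitary and that $\KC$ is the least unitary logic, and he found the first nullary logics in \cite{G04}. Extensions of $\KC$ are unitary or nullary \cite{D06}; see \cite{GS04} for the modal counterpart. Wro\'nski \cite{W08} showed that the logics with projective unification are the extensions of $\LC$, which form our interval for $D=\emptyset$. The closest work is by Dzik, Kost and Wojtylak. In \cite{DKW22a} they give criteria for a locally tabular logic to be unitary or finitary, which quantify over all substitutions and over maps between classes of models. In \cite{DKW22b} they describe the logics all of whose extensions are unitary (in our terms, the case where all parts equal $1$), and those all of whose extensions are at worst finitary. They leave open how to separate the remaining unitary and finitary logics from the nullary ones. They also state that no locally tabular logic is infinitary, and conjecture that no intermediate logic is. Besides the unitary case, we carry out the separation, and confirm the conjecture, for all logics with positive axioms, which include all subframe logics. We do not settle the conjecture in general.

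The key step is to show that, in a logic that is not nullary, whether a root can be added to a finite frame with a greatest element and several minimal points depends only on the depths of those points. Any finer dependence produces an unbounded family of unifiers. Nullarity proofs by growing families of finite posets go back to \cite{G97}, and appear in \cite{BC14} for De Morgan and Kleene algebras. Our families are built on complete graphs and on triangle-free graphs of large chromatic number.

Section~\ref{sec:prel} fixes the background. Section~\ref{sec:young} studies the logics in the intervals above. Section~\ref{sec:class} contains the classification of unitary logics (Theorem~\ref{th:unitary}), its decidability (Theorem~\ref{th:decide}), and the classification of logics with positive axioms (Theorem~\ref{th:positive}).

\section{Preliminaries}\label{sec:prel}

For a point $x$ of a poset, $\up x$ and $\dn x$ are the upset and the downset it generates, and $\su x=\up x\setminus\{x\}$. The \emph{depth} $d(x)$ is the supremum of the $k$ for which there is a chain $x=x_0<\dots<x_k$. A map $f$ between posets is a \emph{p-morphism} if $f(\up x)=\up f(x)$ for all $x$. Such a map does not increase depth.

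A \emph{frame} is a finite poset. It is \emph{rooted} if it has a least element, and \emph{topped} if it has a greatest element, written $\tp$. The frame $F^+$ is $F$ with a new least element. The \emph{wedge} $F_1\vee\dots\vee F_k$ of topped frames is their disjoint union with the tops identified. We write $F\twoheadrightarrow G$ if there is a p-morphism of $F$ onto $G$. Points $x,y$ are \emph{twins} if $\su x=\su y$. Identifying the members of a set $T$ of twins gives a depth-preserving p-morphism $F\to F/T$.

\begin{lemma}\label{lem:retract}
Let $A$ be an upset of a frame $F$ such that $A\cap\up x$ has a least element $\rho(x)$ for each $x\in F$. Then $\rho\colon F\to A$ is a p-morphism fixing $A$.
\end{lemma}
\begin{proof}
The map is monotone and fixes $A$. If $\rho(x)\leq a$, then $x\leq a=\rho(a)$.
\end{proof}

A \emph{co-tree} is a topped frame in which each $\up x$ is a chain. Lemma~\ref{lem:retract} applies to every nonempty upset of a co-tree.

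\subsection{Logics and Duality}

By a logic we mean an intermediate logic. We use the following standard facts \cite{CZ97,E19}. An \emph{$L$-space} is an Esakia space whose Heyting algebra of clopen upsets validates $L$, an \emph{$L$-frame} is a finite one, and \emph{morphisms} are continuous p-morphisms. Closed upsets and morphic images of $L$-spaces are $L$-spaces. In an Esakia space, the downset generated by a clopen set is clopen, and every nonempty closed set has a maximal point.

When $L$ is fixed, $X_n$ denotes the dual space of the free $L$-algebra on $p_1,\dots,p_n$. Its clopen upsets are the truth sets of formulas. Morphisms from an $L$-space $Z$ to $X_n$ correspond bijectively to valuations of $p_1,\dots,p_n$ by clopen upsets of $Z$: the morphism sends a point to its theory. For each $j$, the points of $X_n$ of depth at most $j$ are finite in number and isolated. If $L\supseteq\KC$, each point of $X_n$ lies below a unique maximal point. The downsets of the maximal points then partition $X_n$ into finitely many clopen upsets, its \emph{components}.

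Let $U$ be a clopen upset of an $L$-space $Z$. A morphism $U\to X_n$ extends to $Z$ by making all variables false outside $U$. We call this \emph{extension by zero}.

Each rooted frame $F$ has a \emph{Jankov formula} $\chi(F)$. A frame refutes $\chi(F)$ iff $F$ is a p-morphic image of one of its upsets, and $\chi(F)\in L$ iff $F$ is not an $L$-frame. A logic contains $\KC$ iff the \emph{fork}, a root below two maximal points, is not one of its frames.

Let $\Sigma$ be a finite set of formulas closed under subformulas. The \emph{trace} $t(x)$ of a point of a model is the set of members of $\Sigma$ true at $x$. Induction on formulas gives:
\begin{itemize}
\item[(T)] the trace of the root of a model is determined by the valuation at the root and the intersection of the traces of the other points.
\end{itemize}

\subsection{Unification Theory}

Substitutions modulo $L$ correspond to morphisms between the spaces $X_n$. A \emph{unifier} of $\varphi(p_1,\dots,p_n)$ is thus a morphism $\sigma\colon X_m\to X_n$ such that $\varphi$ is true on its image. A unifier $\tau$ is more general than $\sigma$, written $\sigma\leq\tau$, if $\sigma=\tau\circ g$ for a morphism $g$. A set of unifiers is \emph{complete} if every unifier lies below one of its members.

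A unifiable formula has type $1$, $\omega$ or $\infty$ if it has a minimal complete set which is, respectively, a singleton, finite but larger, or infinite. It has type $0$ if it has no minimal complete set. We let $\mathrm{type}(L)$ be the largest type of a unifiable formula in the order $1<\omega<\infty<0$, and accordingly call $L$ unitary, finitary, infinitary or nullary. If $L$ is not nullary, every unifier lies below a maximal one.

A formula $\pi$ has the \emph{extension property} if, whenever $\pi$ is true at all points other than the root in a model on a rooted $L$-frame, some choice of valuation at the root gives a model of $\pi$. The next lemma is due to Ghilardi \cite{G99}. We include the argument in the generality that we need.

\begin{lemma}[Ghilardi]\label{lem:ghilardi}
Let $L$ have the finite model property, and let $\pi(p_1,\dots,p_n)$ have the extension property. Then $\pi$ has a unifier $\theta\colon X_n\to X_n$ that fixes every point where $\pi$ is true.
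\end{lemma}
\begin{proof}
For a set $a$ of variables, substitute $\pi\to p$ for each $p\in a$, and $\pi\wedge p$ for each $p\notin a$. Call a point of a model good if it satisfies $\pi$. Acting on a model, this substitution leaves the good points unchanged. Any other point receives the variables in $a$ that hold at all good points above it. List the sets of variables as $a_1,\dots,a_s$, each before its proper subsets, and let the corresponding substitutions act in this order. It suffices to show that every model on a rooted $L$-frame becomes a model of $\pi$.

By induction on the frame, there is a first stage $j\in\{0,\dots,s\}$ after which all points other than the root are good. Let $a_i$ be a valuation at the root that makes it good. If $i>j$, then the root is either good before stage $i$ or receives $a_i$ at that stage. Suppose $i\leq j$. Some point strictly above the root became good at stage $j$, and its valuation lies between $a_i$ and $a_j$. Hence $i=j$. The root was not good before stage $j$, so it receives $a_i$ at that stage.
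\end{proof}

\section{Young Logics}\label{sec:young}

We define the logics that appear in the classification and establish their finiteness properties (Theorem~\ref{th:young}).

A \emph{partition} is a possibly empty sequence $\lambda=(\lambda_1\geq\dots\geq\lambda_k)$ of positive integers. Young's lattice is the set of partitions, where $\mu\subseteq\lambda$ means that $\mu$ has at most as many parts as $\lambda$ and $\mu_i\leq\lambda_i$ for each of them. An \emph{ideal} is any downset of this lattice. A partition is \emph{branching} if it has at least two parts, and $R$ is the ideal of all other partitions. An ideal is \emph{branching} if it is generated by a possibly empty set of branching partitions.

For $h\geq1$, let $\lambda\wedge h$ have the parts $\min(\lambda_i,h)$, and let $\lambda|h$ be obtained from $\lambda\wedge h$ by deleting all parts after the $h$th. We call $h$ a \emph{bound} for an ideal $E$ if $\lambda|h\in E$ implies $\lambda\in E$. Every ideal has a bound, because its complement has finitely many minimal elements by Higman's lemma \cite{H52}.

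\begin{definition}
The \emph{profile} $\lambda(V)$ of a topped frame $V$ is the partition formed by the positive depths of its minimal points. The profile of a point $x\neq\tp$ is $\lambda(\su x)$. For an ideal $E$, let $\K_E$ be the class of topped frames in which each point other than $\tp$ has its profile in $E$, and let $L_E$ be the logic of $\K_E$. A logic $M$ is a \emph{Young logic} if $L_{D\cup R}\subseteq M\subseteq L_D$ for some branching ideal $D$.
\end{definition}

Two co-trees of profile $\lambda$ play a special role. The frame $S_\lambda$ is the wedge of chains whose roots have depths $\lambda_1,\dots,\lambda_k$. The frame $C_\lambda$ consists of a chain $c_0>\dots>c_{\lambda_1-1}$ and minimal points $y_1,\dots,y_k$ with $\su y_i=\up c_{\lambda_i-1}$. For the empty partition, both are the one-point frame.

\begin{lemma}\label{lem:profile}
Let $V$ be a topped frame.
\begin{enumerate}
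\item[$(i)$] If $V\twoheadrightarrow V'$, then $\lambda(V')\subseteq\lambda(V)$.
\item[$(ii)$] $V\twoheadrightarrow C_{\lambda(V)}$, and $C_\lambda\twoheadrightarrow C_{\lambda\wedge h}\twoheadrightarrow C_{\lambda|h}$.
\item[$(iii)$] If $\mu\subseteq\lambda$, then $S_\lambda\twoheadrightarrow S_\mu$.
\item[$(iv)$] $V$ is an $L_E$-frame iff $V\in\K_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Each minimal point of $V'$ is the image of a minimal point of $V$, whose depth is at least as large.

$(ii)$ For the first map, send the minimal points to the corresponding $y_i$ and any other $x$ to $c_{d(x)}$. For the second, send $c_j$ to $c_{\min(j,h-1)}$ and $y_i$ to $y_i$. The third map, and $(iii)$, come from Lemma~\ref{lem:retract}.

$(iv)$ If $f$ is a p-morphism and $x$ is a maximal preimage of $y$, then $f(\su x)=\su y$. So $\K_E$ is closed under p-morphic images by $(i)$. It is also closed under nonempty upsets. By Jankov formulas, it contains every rooted $L_E$-frame, and the claim follows.
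\end{proof}

The next lemma controls a logic through the frames $C_\lambda^+$ alone. Its proof is a selective filtration in the style of \cite{GJ74} that keeps track of depth.

\begin{lemma}\label{lem:select}
Let $M\supseteq\KC$, and let $E$ be an ideal containing every $\lambda$ such that $C_\lambda^+$ is an $M$-frame. Then every formula $\alpha\notin M$ is refuted on a member of $\K_E$ whose size is bounded by a computable function of $\alpha$. In particular, $L_E\subseteq M$.
\end{lemma}
\begin{proof}
Work in the space $X_n$ of $M$ on the variables of $\alpha$, with traces taken in the set $\Sigma$ of subformulas of $\alpha$. The \emph{rank} $r(x)\leq|\Sigma|$ is the largest $k$ for which there is a chain $x=x_0<\dots<x_k$ with pairwise distinct traces. The points of a given trace, or of a given rank, form a clopen set. If $x\leq y$, then $r(x)\geq r(y)$, strictly so if $t(x)\neq t(y)$. Every rank smaller than $r(x)$ occurs above $x$.

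For each $x$ we build a model $N_x$ on a rooted member of $\K_E$ such that:
\begin{itemize}
\item its root has trace $t(x)$ and depth at most $r(x)$;
\item its top has the valuation of the maximal point above $x$;
\item each of its points has at most $2^{|\Sigma|}$ immediate successors.
\end{itemize}
Taking for $x$ a point that refutes $\alpha$ then proves the lemma.

We use induction on $r(x)$. If $r(x)=0$, a one-point model works. Otherwise, let $z\geq x$ be maximal with $t(z)=t(x)$. Then $\su z$ is nonempty and clopen in $\up z$. Let $t_1,\dots,t_k$ be the minimal traces occurring in $\su z$. Let $j_i$ be the largest rank of a point of $\su z$ with trace $t_i$, and let $Y_i$ be the set of points of $\su z$ with trace $t_i$ and rank $j_i$. Choose $y_i\in Y_i$. Since $j_i<r(z)\leq r(x)$, we may put
\[
N_x=(N_{y_1}\vee\dots\vee N_{y_k})^+,
\]
with the valuation of $z$ at the root. The three conditions hold by (T) and induction. The profile of the root is contained in the partition $\mu$ formed by the positive $j_i$, so it remains to prove $\mu\in E$.

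We find a morphism of $\su z$ onto a topped frame $V$ with $\mu\subseteq\lambda(V)$. If some $j_i$ is $0$, then $t_i$ is the trace of the maximal point above $z$. Thus $k=1$, $\mu$ is empty, and the one-point frame works. Otherwise, let $J$ be the largest rank in $\su z\setminus\bigcup_iY_i$. Let $V$ consist of a chain $c_0>\dots>c_J$ and new minimal points $v_i$ with $\su v_i=\up c_{j_i-1}$. Send $Y_i$ to $v_i$, and each other $y\in\su z$ to $c_{r(y)}$. By the minimality of $t_i$ and the maximality of $j_i$, the $Y_i$ are disjoint downsets of $\su z$. Hence a point outside all of them has only such points above it. The points outside $Y_i$ above a given member of $Y_i$ lie in no $Y_l$, and their ranks are exactly $0,\dots,j_i-1$. So $V$ is well defined and the map is a morphism onto it.

As $z$ is isolated in $\up z$, the frame $V^+$ is a morphic image of $\up z$. Therefore $C_{\lambda(V)}^+$ is an $M$-frame, and $\mu\subseteq\lambda(V)\in E$.
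\end{proof}

\begin{proposition}\label{prop:axioms}
If $h$ is a bound for the ideal $E$, then
\[
L_E=\KC+\{\chi(C_\lambda^+)\mid\lambda=\lambda|h,\ \lambda\notin E\}.
\]
Moreover, $L_E$ is decidable, uniformly in a membership test for $E$.
\end{proposition}
\begin{proof}
Let $M$ be the logic on the right. Lemma~\ref{lem:profile}$(iv)$ gives $M\subseteq L_E$. If $C_\lambda^+$ is an $M$-frame, then so is $C_{\lambda|h}^+$, whence $\lambda|h\in E$ and $\lambda\in E$. Thus $L_E\subseteq M$ by Lemma~\ref{lem:select}. The size bound in that lemma gives the decision procedure.
\end{proof}

\begin{theorem}\label{th:young}
Let $L_{D\cup R}\subseteq M\subseteq L_D$, where $D$ is a branching ideal.
\begin{enumerate}
\item[$(i)$] $D$ is generated by the branching $\lambda$ such that $S_\lambda^+$ is an $M$-frame.
\item[$(ii)$] If $R\subseteq D$, then $M=L_D$ is finitely axiomatizable and decidable.
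\item[$(iii)$] If $R\not\subseteq D$, then $M$ is locally tabular.
\end{enumerate}
In particular, every Young logic has the finite model property.
\end{theorem}
\begin{proof}
For any ideal $E$, we have $S_\lambda^+\in\K_E$ iff $\lambda\in E$. This gives $(i)$ by Lemma~\ref{lem:profile}$(iv)$. Part $(ii)$ follows from Proposition~\ref{prop:axioms}.

For $(iii)$, choose $e\geq1$ with $(e)\notin D$. In a member of $\K_{D\cup R}$, every point of depth greater than $e$ has a unique immediate successor. In the space $X_n$ of $L_{D\cup R}$, a point of finite depth with a unique immediate successor satisfies fewer variables than that successor, since otherwise they would have the same theory. So all points of finite depth have depth at most $e+n$, and there are finitely many of them. As $L_{D\cup R}$ has the finite model property, it is locally tabular, and so is its extension $M$.
\end{proof}

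\section{Classification by Unification Type}\label{sec:class}

We classify the unitary logics (Theorem~\ref{th:unitary}) and the logics with positive axioms (Theorem~\ref{th:positive}). The two results share their proof, so we work in either of the following settings. Each provides a logic $L^*\supseteq\KC$ and, for every topped frame $F$, a subset $F^\circ$.
\begin{itemize}
\item[(A)] $L$ is any logic, $L^*=L+\KC$, and $F^\circ=F$.
\item[(B)] $L=\IPC+\Delta$ for a set $\Delta$ of positive formulas, $L^*=\KC+\{\alpha^*\mid\alpha\in\Delta\}$, and $F^\circ=F\setminus\{\tp\}$. Here $\alpha^*=\neg\neg(p_1\wedge\dots\wedge p_n)\to\alpha$, where $p_1,\dots,p_n$ are the variables of $\alpha$.
\end{itemize}
The spaces $X_n$ are always those of $L$.

Deleting from a model an upset on which all variables are true does not change the truth of positive formulas at the remaining points. This has two consequences. In setting (B), the complement of a clopen upset in an $L$-space is an $L$-space. In both settings, a topped frame $F$ is an $L^*$-frame iff $F^\circ$ is a (possibly empty) $L$-frame.

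We call a topped frame $V$ \emph{extendable} if $V^+$ is an $L^*$-frame. A p-morphic image of an extendable frame is extendable.

\subsection{Nullary Logics}

We first give a sufficient condition for nullarity (Lemma~\ref{lem:null}). We then apply it twice (Lemma~\ref{lem:replace} and Lemma~\ref{lem:separate}) to show that $L$ is nullary unless $L^*$ is a Young logic.

\begin{lemma}\label{lem:null}
Let $B$ be an extendable frame with at least two minimal points. For $N\geq0$, let $W_N$ be a topped $L^*$-frame and $f_N\colon W_N\to B$ a depth-preserving p-morphism. Suppose that:
\begin{enumerate}
\item[$(i)$] no extendable upset of $W_0$ is mapped onto $B$ by $f_0$;
\item[$(ii)$] for each $N\geq1$ and each nonempty upset $U$ of $W_N$, there is a p-morphism $\rho\colon U\to W_0$ such that $f_0(\rho(U))$ contains all minimal points of $B$ that lie in $f_N(U)$;
\item[$(iii)$] for each $N\geq1$ and each colouring of $W_N$ with $N$ colours, there is a set $T$ of twins, with the same colour and the same image under $f_N$, such that the induced map $W_N/T\to B$ sends some upset isomorphically onto $B$.
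\end{enumerate}
Then $L$ is nullary.
\end{lemma}
\begin{proof}
Identify $B^\circ$ with an upset of some $X_n$ on which $p_1$ is true, by using the other variables to name its principal upsets. The set $Y=\{z\in X_n\mid\su z=B^\circ\}$ is finite and clopen, so $X_n\setminus\dn Y$ is the truth set of a formula $\varphi$. For a morphism $u$ from an $L$-space to $X_n$,
\begin{equation}\label{eq:bad}
\text{$\varphi$ fails somewhere on the image of $u$}\iff\text{$u(\su x)=B^\circ$ for some $x$.}
\end{equation}
From left to right, take a maximal preimage $x$ of a point of $Y$. Conversely, if $u(\su x)=B^\circ$, then $\up u(x)=\{u(x)\}\cup B^\circ$. Since $B^\circ$ has no least element, $u(x)\in Y$.

Embed $W_0^\circ$ as an upset of some $X_m$, and let $\sigma_0\colon X_m\to X_n$ extend $f_0|_{W_0^\circ}$ by zero. If $\sigma_0(\su x)=B^\circ$, then $\su x\subseteq W_0^\circ$, because $p_1$ is true on $B^\circ$. Then $\su x\cup\{\tp\}$ is an extendable upset of $W_0$ mapped onto $B$, against $(i)$. So $\sigma_0$ unifies $\varphi$.

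Suppose that $L$ is not nullary. Then $\sigma_0=\tau\circ g_0$ for a maximal unifier $\tau\colon X_r\to X_n$ and a morphism $g_0$. Put $N=2^r$. For a large enough $s$, identify $X_r$ with the clopen upset of $X_s$ where $p_{r+1},\dots,p_s$ are true, and embed $W_N^\circ$ as an upset of $X_s$ on which $p_s$ is false. Let $\sigma\colon X_s\to X_n$ be the extension by zero of the map that is $\tau$ on $X_r$ and $f_N$ on $W_N^\circ$.

\medskip
\emph{Claim:} $\sigma$ unifies $\varphi$.

Otherwise $\sigma(\su x)=B^\circ$ for some $x$. Then $x\notin X_r\cup W_N^\circ$, while $\su x$ is the disjoint union of upsets $U_1\subseteq X_r$ and $U_2\subseteq W_N^\circ$. Both are clopen in $\up x$. Take $\rho$ as in $(ii)$ for $U=U_2\cup\{\tp\}$, and let $K=\{y\in U_2\mid\rho(y)\notin W_0^\circ\}$. This set is empty in setting (A), and is a clopen upset in setting (B). In either case $Z=\up x\setminus K$ is an $L$-space.

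Let $u\colon Z\to X_r$ be the inclusion on $U_1$ and $g_0\circ\rho$ on $U_2\setminus K$, extended by zero to $x$. The image of $Z\setminus\{x\}$ under $\tau\circ u$ is $\tau(U_1)\cup f_0(\rho(U_2\setminus K))$. This is an upset of $B^\circ$, and it contains all minimal points by the choice of $\rho$. So it equals $B^\circ$. By \eqref{eq:bad}, this contradicts the fact that $\tau$ unifies $\varphi$, and the claim is proved.

\medskip
Since $\tau\leq\sigma$, maximality gives a morphism $g\colon X_s\to X_r$ with $\sigma=\tau\circ g$. Colour each $w\in W_N^\circ$ by the set of variables true at $g(w)$; in setting (B), give $\tp$ any of these $N$ colours. Take $T$ as in $(iii)$. Twins with the same valuation have the same theory, so $g$ induces a morphism $(W_N/T)^\circ\to X_r$. Restricting it to the upset given by $(iii)$, we obtain a morphism $u\colon B^\circ\to X_r$ such that $\tau\circ u$ is the identity on $B^\circ$. Extend $u$ by zero to the $L$-frame $(B^+)^\circ$. Then \eqref{eq:bad}, applied to $\tau\circ u$ at the root, gives a contradiction.
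\end{proof}

\begin{lemma}\label{lem:replace}
Suppose that $L$ is not nullary. Let $\mu=(\mu_1,\dots,\mu_k)$ be branching, with $S_\mu$ extendable. If $P_1,\dots,P_k$ are rooted $L^*$-frames whose roots have depths $\mu_1,\dots,\mu_k$, then $P_1\vee\dots\vee P_k$ is extendable.
\end{lemma}
\begin{proof}
Let $W_0$ be a smallest wedge of this form that is not extendable. One of its summands, $P$, is not a chain. Write $W_0=P\vee A$, where $A$ is the wedge of the others. Choose distinct $a,a'\in P$ of equal depth, with this depth least possible. The points of $P$ of smaller depth form a chain $H$, and $\su a=\su a'=H$. The frame $B=W_0/\{a,a'\}$ is a smaller wedge of the same form, so it is extendable. Let $f_0$ be the quotient map. The only upset that it maps onto $B$ is $W_0$, so condition $(i)$ of Lemma~\ref{lem:null} holds.

For $N\geq1$, start with $H\vee A$ and add points $a_0,\dots,a_N$ with $\su a_i=H$. For each $i<j$, attach a copy $P_{ij}$ of $P$, identifying its parts $H,a,a'$ with $H,a_i,a_j$ and keeping its other points new. Call the result $W_N$. Its principal upsets are isomorphic to principal upsets of $W_0$, so it is an $L^*$-frame. Each upset $P_{ij}\cup A$ is a copy of $W_0$, and we let $f_N$ act on it as $f_0$.

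Any other copy $P_{i'j'}$ meets $P_{ij}\cup A$ in one of the chains $H$, $\up a_i$, $\up a_j$. So Lemma~\ref{lem:retract} gives a retraction of $W_N$ onto $P_{ij}\cup A\cong W_0$. Given an upset $U$, choose $i<j$ so that $U$ contains the root of $P_{ij}$, if this is possible, and arbitrarily otherwise. The restriction of the retraction to $U$ satisfies $(ii)$.

Finally, under any colouring with $N$ colours, two points $a_i,a_j$ have the same colour. For $T=\{a_i,a_j\}$, the image of $P_{ij}\cup A$ in $W_N/T$ witnesses $(iii)$. Hence $L$ is nullary, a contradiction.
\end{proof}

The second application uses a variant of the shift graphs of Erd\H{o}s and Hajnal \cite{EH68}.

\begin{lemma}\label{lem:graph}
For all $m,N\geq1$ there is a finite triangle-free graph, each edge of which has one label in $\{1,\dots,m\}$, such that every colouring of the vertices with $N$ colours has a colour class containing edges of all $m$ labels.
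\end{lemma}
\begin{proof}
The vertices are the strictly increasing sequences of length $4m$ in $\{1,\dots,l\}$. Join $u$ to $v$ with label $s$ if $v_i=u_{i+2s-1}$ whenever both sides are defined, and call $2s-1$ the shift. Suppose that $u,v,w$ form a triangle, with $u_1<v_1<w_1$. Let $a,b,c$ be the shifts of $uv,vw,uw$. Then $u_{1+c}=w_1=v_{1+b}=u_{1+a+b}$, so $c=a+b$, which is impossible for odd numbers. If $l$ is large, Ramsey's theorem gives, for every colouring, $6m$ numbers all of whose increasing sequences of length $4m$ have the same colour. These sequences span edges of all labels.
\end{proof}

\begin{lemma}\label{lem:separate}
Suppose that $L$ is not nullary, and that some extendable frame has the branching profile $\lambda$. Then every topped $L^*$-frame $V$ with $\lambda(V)\subseteq\lambda$ is extendable.
\end{lemma}
\begin{proof}
We use induction on $\lambda_1$.

\medskip
\emph{Claim:} $S_\lambda$ is extendable.

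The co-tree $C_\lambda$ is extendable by Lemma~\ref{lem:profile}$(ii)$. Co-trees of profile $\lambda$ have at most $1+\sum_i\lambda_i$ points, so there is a largest extendable one, $B$. Suppose that $B\not\cong S_\lambda$. Then some point $b\neq\tp$ has $m\geq2$ immediate predecessors. Take $b$ minimal with this property, so that $\dn b\setminus\{b\}$ is a disjoint union of chains $Z_1,\dots,Z_m$. Put $e=d(b)$ and $A=B\setminus\dn b$, and let $b'$ be the immediate successor of $b$. Note that $1\leq e<\lambda_2$. We construct the data of Lemma~\ref{lem:null}. Each $f_N$ will be the identity on $A$ and send copies of points to their originals.

To form $W_0$, add to $A$ a copy $b_I$ of $b$, with $\su b_I=\up b'$, for each proper subset $I$ of $\{1,\dots,m\}$, including the empty set. Below $b_I$ put a copy of $Z_s$ for each $s\in I$. The principal upsets of $W_0$ are chains that occur in $B$, so $W_0$ is a co-tree and an $L^*$-frame. Suppose that an extendable upset $U$ of $W_0$ is mapped onto $B$. Choose in $U$ one preimage of each minimal point of $B$. These generate a co-tree of profile $\lambda$, which is extendable by Lemma~\ref{lem:retract}. It maps onto $B$, and contains at least two points $b_I$ because each $I$ is proper. This contradicts the choice of $B$, and proves $(i)$.

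For $N\geq1$, take the graph of Lemma~\ref{lem:graph}. To form $W_N$, add to $A$ a copy $b_v$ of $b$, with $\su b_v=\up b'$, for each vertex $v$. For each edge $uv$ with label $s$, put one copy of $Z_s$ below both $b_u$ and $b_v$. Every point of $W_N$ other than $\tp$ has profile $(e,e)$ or a profile contained in $(\lambda_1-1)$. All these are contained in $\lambda'=\lambda\wedge(\lambda_1-1)$, which is the branching profile of the extendable frame $C_{\lambda'}$. The induction hypothesis, applied to $\su x$ for the points $x$ in order of increasing depth, shows that $W_N$ is an $L^*$-frame.

Given a colouring of $W_N$, colour each vertex $v$ as $b_v$. Choose a colour class containing an edge of each label, and let $T$ be the set of its points $b_v$. In $W_N/T$, the set $A$, the point $T$, and the chains on one such edge of each label form an upset isomorphic to $B$. This proves $(iii)$.

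For $(ii)$, let $U$ be a nonempty upset of $W_N$. Let $J$ be the set of labels $s$ such that $U$ contains a whole copy of $Z_s$, and for each $s\in J$ choose an edge $e_s$ carrying such a copy. If $J=\{1,\dots,m\}$, let $a$ be a vertex of $e_1$ that is not in $e_2$. Otherwise let $a$ be any vertex. Then both
\[
I=\{s\in J\mid a\in e_s\}\quad\text{and}\quad I'=J\setminus I
\]
are proper subsets of $\{1,\dots,m\}$. Define $\rho\colon W_N\to W_0$ to be the identity on $A$, and put
\[
\rho(b_v)=
\begin{cases}
b_I, & \text{if $v=a$;}\\
b', & \text{if $v$ is adjacent to $a$;}\\
b_{I'}, & \text{otherwise.}
\end{cases}
\]
For an edge $uv$, let $I(uv)=I$ if $a\in\{u,v\}$, and $I(uv)=I'$ otherwise. As there are no triangles, $u$ and $v$ are not both adjacent to $a$. Hence $\rho(\up b_u\cup\up b_v)=\up b_{I(uv)}$. If $uv=e_s$ with $s\in J$, map the chain on $uv$ isomorphically to the copy of $Z_s$ below $b_{I(uv)}$. Map the chain on any other edge $uv$ to the single point $b_{I(uv)}$. Then $\rho$ is a p-morphism, and its restriction to $U$ satisfies $(ii)$.

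By Lemma~\ref{lem:null}, $L$ is nullary. This contradiction proves the claim. (If $\lambda_1=1$, then $C_\lambda=S_\lambda$, and no induction hypothesis is needed.)

\medskip
Now let $\mu=\lambda(V)\subseteq\lambda$. If $\mu$ is branching, then $S_\mu$ is extendable by Lemma~\ref{lem:profile}$(iii)$. By Lemma~\ref{lem:replace}, so is the wedge of the frames $\up y$ for $y$ minimal in $V$, and this wedge maps onto $V$. If $\mu=(j)$, then $V\vee S_{(1)}$ has the branching profile $(j,1)\subseteq\lambda$ and maps onto $V$. If $\mu$ is empty, then $S_\lambda\twoheadrightarrow V$. In each case $V$ is extendable.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $L$ is not nullary, then $L^*$ is a Young logic.
\end{proposition}
\begin{proof}
Let $D$ be generated by the branching profiles of extendable frames. By Lemma~\ref{lem:separate} and induction on depth, all members of $\K_D$ are $L^*$-frames. Thus $L^*\subseteq L_D$. If $C_\lambda^+$ is an $L^*$-frame, then $\lambda\in D\cup R$. Thus $L_{D\cup R}\subseteq L^*$ by Lemma~\ref{lem:select}.
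\end{proof}

\subsection{Complete Sets of Unifiers}

We now prove the converse for extensions of $\KC$ and for logics with positive axioms. The unifiers will use extra variables that certify lower bounds on depth.

\begin{lemma}\label{lem:fmp}
In setting \textup{(B)}, if $L^*$ has the finite model property, then so does $L$.
\end{lemma}
\begin{proof}
Let $\alpha(p_1,\dots,p_n)\notin L$, with negation expressed through $\bot$. Obtain a positive formula $\beta$ by replacing $\bot$ with $\gamma=p_0\wedge\dots\wedge p_n$. Take a model on an $L$-space that refutes $\alpha$, and make $p_0$ false everywhere, so that it refutes $\beta$. Add an isolated top at which all variables are true. The result is a model on an $L^*$-space that refutes $\neg\neg\gamma\to\beta$. By the finite model property, $\beta$ is refuted on a topped $L^*$-frame $F$ with $\gamma$ true at $\tp$. Deleting the truth set of $\gamma$ from $F^\circ$ leaves an $L$-frame on which $\beta$ is refuted and $\gamma$ is false throughout. It refutes $\alpha$.
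\end{proof}

\begin{proposition}\label{prop:sufficient}
Every Young logic is unitary. In setting \textup{(B)}, if $L^*$ is a Young logic, then $L$ is unitary or finitary.
\end{proposition}
\begin{proof}
For the first statement we use setting (A), with $L=L^*$. In both cases $L$ has the finite model property, by Theorem~\ref{th:young} and Lemma~\ref{lem:fmp}. Let $L_{D\cup R}\subseteq L^*\subseteq L_D$, and let $h$ be a bound for $D$. Fix a unifiable formula $\varphi(p_1,\dots,p_n)$, and let $\Sigma$ consist of its subformulas and $p_1,\dots,p_n$.

Take new variables $q_0,\dots,q_{h-1}$, and put $q_{-1}=\bot$ and $q_h=\top$. The \emph{level} $\ell(x)$ of a point of a model is the least $j$ such that $q_j$ is true at $x$. For a function $c$ from subsets of $\Sigma$ to $\{0,\dots,h+1\}$, let $\pi_c$ be the conjunction of the formulas
\begin{align}
&(q_{j-1}\to q_j)\wedge\bigl((q_j\to q_{j-1})\to q_{j-1}\bigr) && (0\leq j<h),\label{eq:level}\\
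&\textstyle\bigl(q_{c(t)-1}\wedge\bigwedge t\bigr)\to\bigvee(\Sigma\setminus t) && (t\subseteq\Sigma).\label{eq:trace}
\end{align}
The formulas \eqref{eq:level} hold in a model iff the truth sets of the $q_j$ increase and every level smaller than $\ell(x)$ occurs above $x$, for all $x$. They imply $\ell(x)\leq d(x)$. Given these, the formulas \eqref{eq:trace} hold iff $c(t(x))\leq\ell(x)$ for all $x$.

Let $\Theta$ be the finite set of functions $c$ such that $\pi_c\to\varphi\in L$ and $\pi_c$ has the extension property. For $c\in\Theta$, compose the unifier of $\pi_c$ given by Lemma~\ref{lem:ghilardi} with the projection $X_{n+h}\to X_n$. This gives a unifier $\tau_c$ of $\varphi$ that agrees with the projection wherever $\pi_c$ is true.

Let $\sigma\colon X_m\to X_n$ be any unifier of $\varphi$. Regard it as a valuation of $p_1,\dots,p_n$ on $X_m$, and take traces with respect to this valuation. Extend it to $\sigma'\colon X_m\to X_{n+h}$ by making $q_j$, for $0\leq j<h$, true exactly at the points of depth at most $j$. Let $Z$ be a component of $X_m$ in setting (A), and let $Z=X_m$ in setting (B). Define $c(t)$ as the least value of $\min(d(x),h)$ over the points $x\in Z$ of finite depth and trace $t$. Put $c(t)=h+1$ if there is no such point.

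Under $\sigma'$, the formula $\pi_c$ is true at all points of $Z$ of finite depth. As $Z$ is the truth set of a formula and $L$ has the finite model property, $\pi_c$ is true on all of $Z$. Also $\pi_c\to\varphi\in L$, because $c(t)=h+1$ whenever $\varphi\notin t$.

\medskip
\emph{Claim:} $\pi_c$ has the extension property.

Consider a model on a rooted $L$-frame with $\pi_c$ true off the root. Let $y_1,\dots,y_k$ be the immediate successors of the root. If $k=0$, use the valuation that $\sigma'$ gives to a maximal point of $Z$. If $k=1$, copy the valuation of $y_1$.

Let $k\geq2$. Put $\varepsilon=0$ in setting (A) and $\varepsilon=1$ in setting (B). The frame is $F^\circ$ for a topped $L^*$-frame $F$, and $F\in\K_{D\cup R}$. The profile $\lambda$ of its root has the parts $d(y_i)+\varepsilon$. It is branching, so $\lambda\in D$. Since $c(t(y_i))\leq\ell(y_i)\leq h$, there are points $x_i\in Z$ of finite depth with $t(x_i)=t(y_i)$ and
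\[
\min(d(x_i),h)=c(t(y_i))\leq\ell(y_i)\leq d(y_i).
\]
Let $\mu$ be the partition formed by the positive numbers among the $d(x_i)+\varepsilon$. Then $\mu|h\subseteq\lambda$, so $\mu\in D$.

Write $\bigcup_i\up x_i=V^\circ$ with $V$ topped; in setting (A) this is possible because $Z$ is a component. Then $V\in\K_{D\cup R}$ and $\lambda(V)\subseteq\mu$. The depths in $V$ do not exceed those of its minimal points, so every nonbranching profile of a point of $V$ is contained in $\mu$. Hence $V^+\in\K_D$, and $V$ is extendable. Extend the inclusion $V^\circ\to X_m$ by zero to $(V^+)^\circ$, and let $x$ be the image of the root. Then $x\in Z$ and $d(x)\leq1+\max_id(x_i)$.

At the root of the given model, assign to $p_1,\dots,p_n$ the values that $\sigma$ gives them at $x$. Make $q_j$ true there iff $j\geq l$, where $l=\min(h,1+\max_i\ell(y_i))$. This valuation is monotone and satisfies \eqref{eq:level}. By (T), the root has trace $t(x)$. Finally,
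\[
c(t(x))\leq\min\bigl(h,1+\max_id(x_i)\bigr)\leq l,
\]
so \eqref{eq:trace} holds too. The claim is proved.

\medskip
Thus $c\in\Theta$, and $\sigma=\tau_c\circ\sigma'$ on $Z$. In setting (B), this shows that $\{\tau_c\mid c\in\Theta\}$ is a finite complete set.

In setting (A), let $\Theta=\{c_1,\dots,c_s\}$ and take further variables $r_1,\dots,r_s$. Define a unifier $\tau\colon X_{n+h+s}\to X_n$ one component at a time. On a component, it is the projection to $X_{n+h}$ followed by $\tau_{c_i}$, where $i$ is least such that $r_i$ is true at the maximal point, and $i=1$ if there is none. Given $\sigma$, extend $\sigma'$ to $\sigma''$ by making $r_i$ true exactly on the components $Z$ whose function is $c_i$. Then $\sigma=\tau\circ\sigma''$, so $\tau$ is a most general unifier.
\end{proof}

\subsection{Unitary Logics}

\begin{theorem}\label{th:unitary}
An intermediate logic $L$ is unitary iff $L_{D\cup R}\subseteq L\subseteq L_D$ for a branching ideal $D$, which is then unique. If $L+\KC$ lies in none of these intervals, then $L$ is nullary.
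\end{theorem}
\begin{proof}
Young logics are unitary by Proposition~\ref{prop:sufficient}, and $D$ is unique by Theorem~\ref{th:young}$(i)$. The last statement is Proposition~\ref{prop:necessary} in setting (A). A unitary logic contains $\KC$ \cite{G99}, so it is a Young logic by that proposition.
\end{proof}

\begin{corollary}
Every unitary logic has the finite model property. Those that are not locally tabular are finitely axiomatizable and decidable, and so form a countable set. There are continuum many unitary logics.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:young}, only the last statement needs proof. We use an antichain of frames of a familiar kind (cf.\ \cite{CZ97}). For $n\geq3$, let $P_n$ have a top, points $a_1,\dots,a_n$ of depth $1$, points $b_1,\dots,b_n$ with $b_i<a_j$ iff $i\neq j$, and a root. Let $D$ consist of the partitions with parts at most $2$. Then $P_n^+\in\K_{D\cup R}$, so the logic $M_I$ of $\K_D\cup\{P_n^+\mid n\in I\}$ is unitary for each $I\subseteq\{3,4,\dots\}$.

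Suppose that $P_k^+$ is an $M_I$-frame. Its root has depth $4$, so by Jankov formulas there is a p-morphism $f$ of $P_n^+$ onto $P_k^+$ for some $n\in I$. Mark the points of $P_k$ with primes. The points of depths $4$ and $3$ must go to the points of the same depths. Hence each $b_s'$ is some $f(b_i)$, and each $a_s'$ is some $f(a_j)$. If $f(b_i)=b_s'$, then $f(a_j)=a_s'$ forces $j=i$. So exactly $k$ of the $a_j$ go to points of depth $1$. If $n>k$, some $a_l$ goes to the top, and $\up f(b_l)=\{f(b_l),a_1',\dots,a_k',\tp\}$. No point of $P_k^+$ has such an upset. Thus $k=n\in I$, and the logics $M_I$ are distinct.
\end{proof}

\begin{example}
Let $L$ be a logic of finite width that is valid on all topped frames of width $2$, for instance the logic of frames of width at most $n$, where $n\geq2$. If $L+\KC$ were a Young logic, its ideal $D$ would contain all $(j,1)$. Then $\K_D$ would contain the frames $F_1=S_{(1)}$ and $F_{j+1}=(F_j\vee S_{(1)})^+$, whose widths are unbounded. So $L$ is nullary.
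\end{example}

\begin{theorem}\label{th:decide}
There is an algorithm that decides, given a classical tautology $\alpha$, whether $\IPC+\alpha$ is unitary.
\end{theorem}
\begin{proof}
Let $M=\IPC+\alpha$. If $\alpha$ is valid on the fork, then $M\not\supseteq\KC$ and $M$ is not unitary. So assume $M\supseteq\KC$. The set $E$ of partitions $\lambda$ such that $\alpha$ is valid on $S_\lambda^+$ is an ideal by Lemma~\ref{lem:profile}$(iii)$, and membership in it can be tested. Let $D$ be generated by the branching members of $E$. Membership in $D$ can also be tested, since $(j)\in D$ iff $(j,1)\in E$, and the empty partition is in $D$ iff $(1,1)\in E$. By Theorem~\ref{th:young}$(i)$ and Theorem~\ref{th:unitary}, $M$ is unitary iff $L_{D\cup R}\subseteq M\subseteq L_D$ for this $D$.

The second inclusion says that $\alpha\in L_D$, which is decidable by Proposition~\ref{prop:axioms}. For the first, let $\alpha$ have $n$ variables, and put $h=2^{2^n}$. Consider a model on $S_\lambda^+$ that refutes $\alpha$. In each of the chains strictly between the root and the top, identify the points with equal valuations. Then identify the chains that carry equal sequences of valuations. At most $h$ chains remain, each with at most $n+1\leq h$ points. So $\alpha$ is refuted on $S_\mu^+$ for some $\mu\subseteq\lambda|h$. Thus $h$ is a bound for $E$. Since $h\geq2$, it is also a bound for $E\cup R=D\cup R$. By Proposition~\ref{prop:axioms}, the first inclusion holds iff $\alpha$ is refuted on each of the finitely many frames $C_\lambda^+$ with $\lambda=\lambda|h$ and $\lambda\notin E\cup R$.
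\end{proof}

\subsection{Logics with Positive Axioms}

\begin{theorem}\label{th:positive}
Let $L=\IPC+\Delta$ be an intermediate logic, where $\Delta$ is a set of positive formulas, and let $L^*=\KC+\{\alpha^*\mid\alpha\in\Delta\}$. Then:
\[
\mathrm{type}(L)=
\begin{cases}
1, & \text{if $L\supseteq\LC$;}\\
\omega, & \text{if $L\not\supseteq\LC$ and $L^*$ is a Young logic;}\\
0, & \text{otherwise.}
\end{cases}
\]
In particular, $L$ is not infinitary. For finite $\Delta$, the type is computable from $\Delta$.
\end{theorem}
\begin{proof}
We have $L_R=\LC$, and $L_\emptyset$ is classical logic. So if $L\supseteq\LC$, then $L$ is a Young logic, and it is unitary.

Assume $L\not\supseteq\LC$. If $L^*$ is not a Young logic, then $L$ is nullary by Proposition~\ref{prop:necessary}. Otherwise, let $L_{D\cup R}\subseteq L^*\subseteq L_D$ with $D$ branching. By Proposition~\ref{prop:sufficient}, $L$ is unitary or finitary. If $D$ were empty, all rooted $L$-frames would be chains, and Lemma~\ref{lem:fmp} would give $L\supseteq\LC$. So $(1,1)\in D$, and the fork $(S_{(1,1)}^+)^\circ$ is an $L$-frame. Hence $L\not\supseteq\KC$, and $L$ is finitary.

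For finite $\Delta$, apply Theorem~\ref{th:decide} to $L$ and to $L^*$.
\end{proof}

\end{document}
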